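\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\IG}{\Im_1^{n-1}}
\newcommand{\fr}{\mathit{fr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\ }

\begin{document}

\title[THE LIMITS OF DE GIORGI'S THEOREM]{THE LIMITS OF DE GIORGI'S THEOREM AND THE FINEST BOUNDARY OF A SET}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a purely unrectifiable Jordan curve which, in every direction, meets almost every line in finitely many points. Any prescribed concave sublinear function of the number of these points can be made integrable, and different directions meet the curve in essentially disjoint sets. We deduce sharp limits for De Giorgi's structure theorem beyond sets of finite perimeter. The lower and upper densities at the intersection points can be prescribed as well. This solves Chleb\'\i k's problem of the finest measure-theoretic boundary among all boundaries defined by these two densities: such a boundary gives the integralgeometric representation of variations if and only if it lies between the preponderant and the essential boundary.
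\end{abstract}

\keywords{perimeter of sets, rectifiability, measure-theoretic boundary, integralgeometric measure}
\subjclass{Primary: 28A75, 49Q15; Secondary: 26B30, 28A78}

\maketitle

\section{INTRODUCTION}

Much of the theory of sets of finite perimeter can be read off from one-dimensional sections. A point of a line is a \emph{hit} on a measurable set $A\subset\R^n$ if, in each of its neighbourhoods, the line spends positive length both inside and outside $A$. Let $m^A_\tau(z)$ count the hits on the line through $z$ parallel to $\tau\in S^{n-1}$. The integral of $m^A_\tau$ is the directional variation $P_\tau(A)=\|\partial_\tau\chi^A\|$. If all these integrals are finite then, by the theorems of De Giorgi and Federer (\cite{DG}, \cite[4.5]{F}), the hits of almost every line belong to the reduced boundary $\fr_rA$. This is the countably rectifiable set of points at which $A$ blows up to a halfspace.

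Chleb\'\i k \cite{Ch} proved that one part of this theory needs no finiteness assumption. For every $A$,
\begin{equation}\label{rep}
\begin{aligned}
P_\tau(A)&=\mu_\tau(\fr_eA)=\mu_\tau(\fr_{pr}A),\\
P(A)&=\IG(\fr_eA)=\IG(\fr_{pr}A).
\end{aligned}
\end{equation}
Here $P$ is the perimeter, $\mu_\tau$ is the measure of the projection counted with multiplicity, and $\IG$ is the integralgeometric measure. The essential boundary $\fr_eA$ consists of the points where both $A$ and $A^c$ have positive upper density. On the preponderant boundary $\fr_{pr}A$ both upper densities are at least $\frac12$.

He asked how fine a boundary can be used in such formulas. One may also ask whether the other part of the theory, rectifiability, survives beyond finite variation. Suppose that almost every section of $A$ is a finite union of intervals, just as for a set of finite perimeter. Must their endpoints lie on a rectifiable set?

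We answer both questions by one construction. Its planar version is the following (Theorem 4.1).

\head{Theorem A.}{\it Let $\Phi\ge0$ be concave and nondecreasing, with $\Phi(0)=0$ and $\Phi(t)/t\to0$ as $t\to\infty$. Let $0\le a\le\frac12\le b\le1$. There are a Jordan domain $G\subset\R^2$ with purely unrectifiable boundary $\Gamma$, and pairwise disjoint Borel sets $\Gamma_\theta\subset\Gamma$, one for each direction $\theta$, with the following properties.
\begin{itemize}
\item For every $\theta$, almost every line of direction $\theta$ meets $\Gamma$ in a finite number $N_\theta(z)$ of points, all of which belong to $\Gamma_\theta$.
\item $\sup_\theta\int\Phi(N_\theta(z))\,dz<\infty$.
\item At every point of every $\Gamma_\theta$ the set $G$ has lower density $a$ and upper density $b$.
\end{itemize}}

\medskip
Thus the number of intersections may belong to $L^p$ for all $p<1$, or to $L/\log\log L$, although the curve meets every rectifiable curve in a null set. If it belongs to $L^1$, the curve is rectifiable by Crofton's formula.

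The first consequence concerns De Giorgi's theorem (Theorem 4.6). Here $\Phi$ may also have linear growth, and $\Phi(\infty)=\infty$.

\head{Theorem B.}{\it Consider the bounded measurable sets $A\subset\R^n$ which have finite variation in $k$ independent directions and satisfy $\sup_\tau\int\Phi(m^A_\tau)<\infty$. The hits of almost every line lie in $\fr_rA$, for all these sets, if and only if $k\ge n-1$ or $\Phi$ has linear growth.}

\medskip
The second consequence is that the two boundaries in \eqref{rep} are exactly the two extremes (Theorem 4.7). For an arbitrary set $\cR$ of pairs $(a,b)$ with $0\le a\le b\le 1$, let $\fr_\cR A$ consist of the points at which the pair formed by the lower and the upper density of $A$ belongs to $\cR$.

\head{Theorem C.}{\it Each of the identities $P_\tau(A)=\mu_\tau(\fr_\cR A)$ and $P(A)=\IG(\fr_\cR A)$ holds for all measurable $A\subset\R^n$ if and only if $\fr_{pr}A\subset\fr_\cR A\subset\fr_eA$ for all such $A$.}

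\medskip
The closest earlier result on Chleb\'\i k's problem is due to Lahti \cite{L}. He showed that, for a small $\delta=\delta(n)$, the perimeter is the \emph{Hausdorff} measure of the strong boundary, on which the lower densities of $A$ and $A^c$ are at least $\delta$. Theorem C shows that the measures in \eqref{rep} behave differently. For them not a single pair of densities can be removed from the preponderant boundary.

The closest relative of Theorem A is Mattila's example \cite{M} of a planar set of finite $\Im^1_1$ measure which is not rectifiable up to an $\Im^1_1$ null set; see Tasso \cite{T} for positive results on the other integralgeometric measures. Such a set cannot be an essential boundary, by \eqref{rep} and De Giorgi's theorem. We show that a countable union of such sets can be a Jordan curve (Corollary 4.4). The curve also shows that finite mass cannot be replaced by a sublinear moment of the slices in White's rectifiable slices theorem \cite{W}. Likewise, slicing theorems for jump sets (see \cite{AFP}, \cite{AT}) cannot follow from the regularity of the individual slices alone.

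The construction belongs to the family of Venetian blinds (\cite{Ta}, \cite{Fa}, \cite{M}); connected zigzag blinds were used by Chang and Cs\"ornyei \cite{CC}. The difficulty here is that turning the edges of a connected curve normally folds it across many lines. We let the direction of the edges perform a stopped random walk with very small steps, a device which goes back to Kahane's singular functions in the Zygmund class \cite{K}. A fold in a given direction can then start only on an edge almost parallel to that direction, and such an edge is met by very few lines (Lemma 3.7). In this way any polygon can be changed so that most lines keep their number of intersections and are nearly tangent at all of them. This separates the directions, and leaves room to prescribe the densities.

\section{NOTATION AND TERMINOLOGY}

The dimension $n\ge2$ is fixed. We write $H_k$ for Hausdorff measure, $|X|$ for the Lebesgue measure of $X\subset\R$, $|e|$ for the length of a segment $e$, and $B(x,r)$ for a closed ball. The letter $C$ denotes constants depending only on $n$.

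\head{2.1 Measures.} For $\tau\in S^{n-1}$ let $p_\tau$ be the orthogonal projection onto $\tau^\perp$, and let $N(p_\tau,E,z)$ be the number of points of $E\cap p_\tau^{-1}(z)$. The Borel regular outer measures $\mu_\tau$ and $\IG$ are given on Borel sets by
$$\mu_\tau(E)=\int_{\tau^\perp}N(p_\tau,E,z)\,dH_{n-1}(z),\qquad \IG(E)=c_n\int_{S^{n-1}}\mu_\tau(E)\,dH_{n-1}(\tau),$$
where $c_n$ is a normalizing constant. `Almost every line' means almost every line parallel to $\tau$, for almost every $\tau$. A set is \emph{purely unrectifiable} if it meets every $C^1$ hypersurface in an $H_{n-1}$ null set.

\head{2.2 Density boundaries.} The \emph{type} of a point $x$ for a measurable set $A$ is the pair $(\underline d(x,A),\overline d(x,A))$ of lower and upper densities. It belongs to $\Delta=\{(a,b):0\le a\le b\le1\}$. For $\cR\subset\Delta$ let $\fr_\cR A$ be the set of points whose type is in $\cR$. The boundaries $\fr_{pr}A$ and $\fr_eA$ correspond to
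$$\cR_{pr}=[0,\tfrac12]\times[\tfrac12,1],\qquad \cR_e=\Delta\setminus\{(0,0),(1,1)\}.$$
We have $x\in\fr_rA$ if $A\bigtriangleup H$ has density zero at $x$ for some halfspace $H$ with $x$ on its boundary.

\head{2.3 Gauges.} A \emph{gauge} is a concave nondecreasing function $\Phi:[0,\infty)\to[0,\infty)$ with $\Phi(0)=0$. We always put $\Phi(\infty)=\infty$. A gauge is subadditive, and $\Phi(t)/t$ is nonincreasing. We call $\Phi$ \emph{sublinear} if $\Phi(t)/t\to0$ as $t\to\infty$.

\head{2.4 Lines, curves and polygons in the plane.} For $\theta\in[0,\pi)$ put $h_\theta(x)=-x_1\sin\theta+x_2\cos\theta$. The lines of direction $\theta$ are $\ell_\theta(z)=\{h_\theta=z\}$, $z\in\R$. Directions of lines are compared modulo $\pi$, and directions of oriented segments modulo $2\pi$.

A \emph{curve} is a continuous injective map $\gamma$ from $\T=\R/\mathbb Z$ to $\R^2$. The Jordan domain it bounds is $G(\gamma)$. A \emph{polygon} is a curve together with a finite partition of $\T$ into closed arcs, each of which is mapped onto a segment. These oriented segments are its \emph{edges}. Adjacent edges may be collinear. If $e$ is an edge and $\gamma'$ is any other curve, then $\gamma'[e]$ denotes the image under $\gamma'$ of the parameter arc of $e$.

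\head{2.5 Density ratios.} For a measurable $G\subset\R^2$ and $x\in\R^2$, let $D(G,x,r)$ be the proportion of the ball $B((x,0),r)\subset\R^n$ occupied by $G\times\R^{n-2}$. For a curve $\gamma$ put $D_\gamma(t,r)=D(G(\gamma),\gamma(t),r)$. We use three elementary facts.
\begin{itemize}
\item[(D1)] If $G$ is an infinite sector of angle $2\pi c$, $0<c<1$, and $x$ is on its boundary, then $D(G,x,r)$ lies between $c$ and $\frac12$. At the vertex it equals $c$.
\item[(D2)] $|D(G,x,r)-D(G',x',r)|\le Cr^{-2}H_2\big((G\bigtriangleup G')\cap B(x,r)\big)+Cr^{-1}|x-x'|$.
\item[(D3)] If curves $\gamma'$ tend uniformly to a polygon $\gamma$, then $D_{\gamma'}\to D_\gamma$ uniformly on $\T\times[r_0,\infty)$ for every $r_0>0$.
\end{itemize}
For (D1), note that a convex sector contains its translate with vertex $x$ and lies in a halfplane through $x$; if $c>\frac12$, pass to the complement. Fact (D3) follows from (D2), since $\gamma'$ and $\gamma$ have the same winding number about each point farther than $\|\gamma'-\gamma\|_\infty$ from $\gamma(\T)$.

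\section{AUXILIARY RESULTS}

\head{3.1 Known results.} For every measurable $A\subset\R^n$ the identities \eqref{rep} hold \cite[4.5 and 4.9]{Ch}, and
\begin{equation}\label{hits}
P_\tau(A)=\int_{\tau^\perp}m^A_\tau(z)\,dH_{n-1}(z)
\end{equation}
(see \cite[3.6]{Ch}). The set $\fr_rA$ is countably $(n-1)$-rectifiable even when the perimeter is infinite \cite{DN}. Functions in $BV_{loc}$ are approximately differentiable almost everywhere \cite[3.83]{AFP}.

\head{3.2 Operations on polygons.} Let $e$ be an edge of a polygon $\gamma$. Choose orthonormal coordinates $(u,v)$ in which $e=[0,|e|]\times\{0\}$ and $G(\gamma)$ lies below $e$. A \emph{profile} for $e$ is a continuous piecewise linear function $F$ on $\R$ which vanishes outside the \emph{middle half} $[|e|/4,3|e|/4]$. To \emph{insert} it means to move each point $(u,0)$ of $e$ to $(u,F(u))$.

An \emph{operation} inserts a profile, possibly zero, in every edge, and may add further vertices. If the profiles are uniformly small, the result is again a polygon. An operation changes nothing near the existing vertices. After any number of operations, the edges whose parameter arcs lie in that of $e$ are the \emph{descendants} of $e$, and $e$ is their \emph{ancestor}.

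Let $J$ be an interval containing $\frac12$. A profile $F$ is \emph{$J$-tame} if $D(\{v<F(u)\},x,r)\in J$ for all $x$ on its graph and all $r>0$. An operation is $J$-tame if all its profiles are. Each vertex it creates then has an interior angle $2\pi c$ with $c\in J$. We write $J(c,\eps)$ for the closed $\eps$-neighbourhood of the interval with endpoints $c$ and $\frac12$.

We need two kinds of nonzero profiles. Let $0<\eta<\pi/4$, let $e$ have direction $\alpha$, and let $\alpha-\eta\le\alpha'<\alpha<\alpha''\le\alpha+\eta$. Divide the middle half of $e$ into $q$ equal parts, and replace each part by a path of two segments with directions $\alpha''$ and $\alpha'$. We call this profile an \emph{$\eta$-zigzag}. Its slopes are at most $\tan\eta$ in modulus, so it is $J(\frac12,\eta)$-tame. It tends to zero uniformly as $q\to\infty$, while the total length in each direction does not depend on $q$. The second kind, \emph{spikes}, is given by the next lemma.

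\head{3.3 Lemma.}{\it For $0<c<1$ and $\eps>0$ there is $\kappa\in(0,1)$ such that every edge $e$ has $J(c,\eps)$-tame profiles $F_q$, $q=1,2,\dots$, with the following properties.
\begin{itemize}
\item[(i)] $|F_q'|\le|\cot\pi c|$, and $F_q\to0$ uniformly.
\item[(ii)] There are radii $r_q\to0$ and finite unions $T_q$ of closed intervals in the middle half, with $|T_q|=\kappa|e|$, such that $|D(\{v<F_q(u)\},x,r_q)-c|<\eps$ for all points $x$ of the graph over $T_q$.
\end{itemize}}

\begin{proof}
Put $S=\cot\pi c$, so that $\{v<-S|u|\}$ is a sector of angle $2\pi c$. For a large integer $K$ let
$$f(u)=\frac SK\sum_{i=1}^K(2^{-i}-|u|)_+,\qquad F(u)=\sum_{j=1}^qf(u-j).$$
The summands of $F$ have nonoverlapping supports, $|F'|\le|S|$ and $|F|\le|S|/K$.

We claim that on every interval $I=[u_0-r,u_0+r]$ the function $F$ is within $8|S|r/K$ of a function $g$ which is either affine, or of the form $\mathrm{const}-s|u-j|$ with $s$ between $0$ and $S$. If $r\ge\frac18$, take $g=0$. Suppose that $r<\frac18$ and $|u_0-j|\le2r$ for some $j\in\{1,\dots,q\}$. Then $F(u)=f(u-j)$ on $I$. The terms $(2^{-i}-|u-j|)_+$ with $2^{-i}\ge3r$ equal $2^{-i}-|u-j|$ there, and the others add up to at most $6r$. In the remaining case each $|u-j|$ varies on $I$ by a factor less than $3$, and $I$ meets at most two supports. So $F$ has at most four break points in $I$. At each of them the slope changes by $|S|/K$, or by $2|S|/K$ if two of them coincide, and an affine $g$ will do.

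Adding a constant to $g$, we may assume $g(u_0)=F(u_0)$ at the cost of doubling the error. By (D1) and (D2), $F$ is $J(c,C|S|/K)$-tame. Fix $K$ with $C|S|/K\le\eps$.

In the disc of radius $2^{-K}$ about $(j,F(j))$ the subgraph of $F$ is a sector of angle $2\pi c$. By (D2) there is $\kappa\in(0,\frac12)$, independent of $q$, such that the ratio $D$ at radius $2^{-K}$ differs from $c$ by less than $\eps$ at the points of the graph with $|u-j|\le\kappa$. Finally, apply to the graph the homothety and translation which carry $[\frac12,q+\frac12]$ to the middle half of $e$.
\end{proof}

\head{3.4 Chains.} A \emph{chain} is a finite or infinite sequence of polygons $\gamma_0,\gamma_1,\dots$, each obtained from the preceding one by an operation, together with numbers $0<\rho_j\le\sigma_j\le2^{-j}$. Writing $\cB_j$ for the closed ball of radius $\rho_j$ about $\gamma_j$ in $C(\T,\R^2)$, we require the following.
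\begin{itemize}
\item[(C1)] $\sigma_{j+1}\le\sigma_j$ and $\cB_{j+1}\subset\cB_j$.
\item[(C2)] A closed disc of radius $3\sigma_j$ centred on $\gamma_j$ either meets only one edge, or meets only two adjacent edges and misses their middle halves.
\item[(C3)] If $\gamma\in\cB_j$, then $\gamma(s)\ne\gamma(t)$ whenever $\operatorname{dist}(s,t)\ge2^{-j}$. If moreover $\gamma$ is a curve, then $|D_\gamma-D_{\gamma_j}|\le2^{-j}$ on $\T\times[\sigma_j,\infty)$.
\end{itemize}

A finite chain can be continued by any operation with zigzags or spikes. One takes $q$ large, then the new $\sigma_j$ small, and then, using (D3), the new $\rho_j$ small. We always allow the last radius $\rho_j$ to be decreased before a chain is continued.

An edge of $\gamma_j$ is \emph{$(c,\eps)$-marked} if there is $r\in(0,\eps)$ such that $|D_\gamma(t,r)-c|<\eps$ for all $t$ in its parameter arc and all curves $\gamma\in\cB_j$. Descendants of a marked edge are marked.

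\head{3.5 Lemma.}{\it Let $a\le\frac12\le b$. Suppose that the $j$-th operation of an infinite chain is $[a-\eta_j,b+\eta_j]$-tame, where $\eta_j\to0$. Then $\gamma_j$ converges uniformly to a curve $\gamma\in\bigcap_j\cB_j$. If $\gamma(t)$ is not a vertex of any $\gamma_j$, then
$$a\le\liminf_{r\to0}D_\gamma(t,r)\le\limsup_{r\to0}D_\gamma(t,r)\le b.$$}

\begin{proof}
The limit exists by (C1) and is injective by (C3). Let $\sigma_{j+1}\le r\le\sigma_j$. By (C3), $D_\gamma(t,r)$ is within $2^{-j}$ of $D_{\gamma_{j+1}}(t,r)$. The disc $B^*=B(\gamma_j(t),3\sigma_j)$ contains the $\rho_j$-neighbourhood of $B=B(\gamma_{j+1}(t),r)$. Hence only the parts of $\gamma_j$ lying in $B^*$ affect $G(\gamma_{j+1})\cap B$.

If $B^*$ meets only one edge of $\gamma_j$, then $G(\gamma_{j+1})$ coincides in $B$ with the subgraph of the profile inserted in this edge, and tameness applies. Otherwise $B^*$ meets two edges with a common vertex $w$, and $G(\gamma_{j+1})$ coincides in $B$ with the sector at $w$. Then (D1) applies.

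Given $\eps>0$, only finitely many vertices $w$ in the whole chain have an angle $2\pi c$ with $c\notin[a-\eps,b+\eps]$. The two edges at such a vertex always lie on the same two halflines, which meet only at $w\ne\gamma(t)$. Since $B^*$ shrinks to $\gamma(t)$ as $r\to0$, it does not meet both halflines when $r$ is small. The assertion follows.
\end{proof}

\head{3.6 Lemma.}{\it Let $e$ be an edge of direction $\alpha$ of the last polygon of a chain. Let $\alpha_-\le\alpha\le\alpha_+$ with $0<\alpha_+-\alpha_-<\pi$, and let $0<\eta<\pi/4$. Finitely many operations with $\eta$-zigzags turn $e$ into an arc of length at most $|e|/\cos\frac{\alpha_+-\alpha_-}2$ whose edges have directions in $[\alpha_-,\alpha_+]$. The total length of its edges with directions other than $\alpha_\pm$ can be made arbitrarily small.}

\medskip
We refer to this procedure as \emph{steering} $e$ to $\alpha_-$ and $\alpha_+$, and to the edges with other directions as the \emph{remainder}.

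\begin{proof}
Choose $\alpha_-=\alpha_0<\dots<\alpha_p=\alpha_+$, with $\alpha$ among them and with gaps at most $\eta$. In each operation insert, in every descendant of $e$ of direction $\alpha_i$ with $0<i<p$, a zigzag with directions $\alpha_{i\pm1}$.

Let the weight of an edge be the length of its projection on a line of direction $(\alpha_-+\alpha_+)/2$. All edges advance along this line, so the total weight is constant and at most $|e|$. The length of an edge is at most its weight divided by $\cos\frac{\alpha_+-\alpha_-}2$. In one operation every inner direction passes fixed positive proportions of its weight to its two neighbours, while $\alpha_0$ and $\alpha_p$ keep theirs. Hence every $p$ operations reduce the total weight of the inner directions by a fixed factor less than one.
\end{proof}

The bound on the length does not depend on $\eta$. This is what makes the next lemma effective.

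\head{3.7 Lemma.}{\it Let $\gamma_{j_0},\dots,\gamma_{j_1}$ be a part of a chain in which all nonzero profiles are $\eta$-zigzags. Assume that $\rho_j\le\eta|e|$ for all edges $e$ of $\gamma_j$, $j_0\le j\le j_1$, and that $\gamma_{j_1}$ has length at most $\Lambda_0$. For every $\theta$ there are a closed set $Z\subset\R$ with $|Z|\le3\eta\Lambda_0$, and a family of edges of $\gamma_{j_1}$, called live, with the following properties.
\begin{itemize}
\item[(i)] If an edge $s$ of $\gamma_{j_1}$ is not live, then $h_\theta(\gamma[s])\subset Z$ for every curve $\gamma\in\cB_{j_1}$.
\item[(ii)] The function $h_\theta$ is strictly monotone, in one and the same sense, on a live edge and on all its ancestors in $\gamma_{j_0},\dots,\gamma_{j_1}$.
\item[(iii)] The live descendants of an edge $e$ of $\gamma_{j_0}$ are mapped by $h_\theta$ onto nonoverlapping subintervals of $h_\theta(e)$.
\end{itemize}}

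\begin{proof}
We consider only the polygons $\gamma_{j_0},\dots,\gamma_{j_1}$. Call an edge \emph{flat} if it makes an angle at most $\eta$ with the lines of direction $\theta$. Call it \emph{critical} if it is flat and has no flat ancestor in an earlier polygon. An edge of $\gamma_{j_1}$ is \emph{live} if neither it nor any of its ancestors is flat.

Critical edges have nonoverlapping parameter arcs, and each of them is a chord of the corresponding arc of $\gamma_{j_1}$. So their total length is at most $\Lambda_0$. Let $Z$ be the union, over the critical edges $e$, of the closed $\eta|e|$-neighbourhoods of $h_\theta(e)$. Since $|h_\theta(e)|\le\eta|e|$, we have $|Z|\le3\eta\Lambda_0$. An edge which is not live is, or descends from, a critical edge $e$ of some $\gamma_j$. As $\cB_{j_1}\subset\cB_j$ and $\rho_j\le\eta|e|$, we get (i).

One operation changes directions by at most $\eta$. So if an edge is not flat, then $h_\theta$ is strictly monotone in the same sense on it and on all the edges which immediately replace it. This gives (ii). It also shows that, if an edge $e$ of $\gamma_{j_0}$ is not flat, then its critical and live descendants together form a path between the endpoints of $e$ on which $h_\theta$ is strictly monotone. This gives (iii), since a flat edge has no live descendants.
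\end{proof}

\head{3.8 Lemma.}{\it For $0<c<1$, $0<\eps<1$ and $S_0\ge1$ there is $L\ge S_0$ with the following property. Let $s$ be an edge of the last polygon of a chain. Suppose that, in some orthonormal coordinates $(u,v)$, it is a graph over an interval $I$ of the $u$-axis with slope at most $S_0$ in modulus. Then $J(c,\eps)$-tame operations, affecting only descendants of $s$, turn $s$ into an $L$-Lipschitz graph over $I$ whose edges are $(c,\eps)$-marked, except over a set of measure at most $\eps|I|$.}

\begin{proof}
Take $\kappa$ from Lemma 3.3 and an integer $R\geq1$ with $(1-\kappa)^R\le\eps/3$. Put $S_1=\max\{S_0,|\cot\pi c|\}$ and $L=3RS_1/\eps$. The \emph{width} of an edge is the length of its projection on the $u$-axis. We perform $R$ rounds. At the start of each round some edges are \emph{active}, and their slopes are at most $S_1$ in modulus. Initially $s$ is active.

A round has two steps. First steer every active edge of nonzero slope to the slopes $0$ and $\pm L$, the sign being that of its own slope. Use $\eta\le\eps$, and leave a remainder of total width at most $\eps|I|/(3R)$. No slopes of the opposite sign appear. By comparing increments of $v$, the new edges of slope $\pm L$ therefore have total width at most $S_1|I|/L=\eps|I|/(3R)$. These edges and the remainder are not altered again.

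Next insert spikes from Lemma 3.3 in all the other edges coming from the active ones, which now have slope $0$. Add vertices so that the parts over the sets $T_q$ are unions of edges. For large $q$ the discs of radius $r_q$ centred on these parts see only the subgraph of the profile. By (D3) these edges become $(c,\eps)$-marked when the new radius $\rho_j$ is small. They are not altered again. The other edges produced in this step are active in the next round.

Each round multiplies the total active width by at most $1-\kappa$. At the end the unmarked edges have total width at most $(1-\kappa)^R|I|+2\eps|I|/3\le\eps|I|$.
\end{proof}

The following lemma is one stage of the construction. It is essential that $\Lambda$ is chosen before $\zeta$, and that the polygon does not depend on $\theta$.

\head{3.9 Lemma.}{\it Let a finite chain end with the polygon $\gamma$, and let $0<c<1$, $0<\eps<1$. There is $\Lambda<\infty$ such that, for every $\zeta>0$, the chain can be continued by $J(c,\eps)$-tame operations to a polygon $\gamma'$ of length at most $\Lambda$ with the following property. Each edge of $\gamma'$ carries a label in $[0,\pi)$, and for every $\theta$ there are Borel sets $X,Y\subset\R$, with $|X|\le\zeta$ and $|Y|\le\eps$, such that:
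\begin{itemize}
\item[(i)] If $z\notin X$, then $\ell_\theta(z)$ contains no vertex of $\gamma'$. For each edge $e$ of $\gamma$ it meets $\gamma'[e]$ at most once, and only if it meets $e$.
\item[(ii)] If $z\notin X\cup Y$, then every edge of $\gamma'$ met by $\ell_\theta(z)$ is $(c,\eps)$-marked, and its label is within $\eps$ of $\theta$.
\end{itemize}}

\begin{proof}
Let $l$ be the length of $\gamma$ and put $\eps_1=\min\{\eps,\eps/(3l)\}$. Take $L$ from Lemma 3.8 for $c$, $\eps_1$ and $S_0=1$. Choose an integer $M>4$ so large that $\delta=\pi/M$ satisfies $2\delta\le\eps$ and $L\tan2\delta\le\frac12$. Put
$$\Lambda_0=\sqrt2\,l\,(\sin(\delta/2))^{-M},\qquad\Lambda=(1+L)\Lambda_0.$$
Given $\zeta$, choose $0<\eta<\min\{\eps,\pi/4\}$ with $3\eta\Lambda_0\le\zeta/2$. In Steps 1 and 2 we steer with $\eta$-zigzags and take the radii $\rho_j$ as in Lemma 3.7. The remainders are never altered again, and we make their total length at most $\zeta/2$.

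\smallskip
\emph{Step 1.} Let $e$ be an edge of $\gamma$ of direction $\alpha$, and call it \emph{current}. For $i=1,\dots,M-2$ in turn, steer the current edges, which have direction $\alpha+(i-1)\delta$, to
$$\alpha_-=\alpha+(i+1)\delta-\pi\qquad\text{and}\qquad\alpha_+=\alpha+i\delta.$$
The new edges of direction $\alpha_-$ are called \emph{grazing}, and those of direction $\alpha_+$ become the current ones. After the last turn the current edges are also called grazing. Do this for every $e$.

Every grazing edge has an ancestor whose direction differs from its own by exactly $\pi-2\delta$. For those produced with direction $\alpha_-$ it is the edge that was steered. For the final ones it is $e$.

\smallskip
\emph{Step 2.} Steer each grazing edge $g$ to the two directions which differ from its own by $\pi/4$. Call the resulting edges of these two directions \emph{slanted}, and label them by the direction of $g$ modulo $\pi$. By Lemma 3.6 the polygon now has length at most $\Lambda_0$. Each of its edges is slanted or belongs to a remainder.

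\smallskip
\emph{Step 3.} For a slanted edge $s$ descending from $g$, take coordinates $(u,v)$ with the $v$-axis parallel to $g$. Then $s$ has slope $\pm1$. Apply Lemma 3.8, with $\eps_1$, to each slanted edge in turn. The result is $\gamma'$, and its length is at most $\Lambda$. Descendants inherit labels, and the remainders of Steps 1 and 2 are labelled arbitrarily.

\smallskip
Now fix $\theta$ and apply Lemma 3.7 to Steps 1 and 2. Let $X$ be the union of $Z$ with the images under $h_\theta$ of those remainders and of the vertices of $\gamma'$. Then $|X|\le\zeta$. If $z\notin X$, the line $\ell_\theta(z)$ meets $\gamma'$ only in arcs $\gamma'[s]$ with $s$ slanted and live.

Consider such an $s$, with grazing ancestor $g$. The directions along which $h_\theta$ is strictly monotone in a given sense form an open half circle with endpoints $\theta$ and $\theta+\pi$. By 3.7(ii), one such half circle contains both the direction of $g$ and a direction at distance $\pi-2\delta$ from it. So the direction of $g$ is within $2\delta$ of an endpoint. In particular the label of $s$ is within $\eps$ of $\theta$.

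In the coordinates of Step 3 we thus have $h_\theta=\pm(u\cos\phi+v\sin\phi)+\mathrm{const}$ with $|\phi|\le2\delta$. Both $s$ and $\gamma'[s]$ are $L$-Lipschitz graphs. Along either of them the derivative of $h_\theta$ with respect to $u$ has constant sign, and modulus between $\frac12\cos\phi$ and $\frac32\cos\phi$. Hence $h_\theta$ maps $\gamma'[s]$ bijectively onto $h_\theta(s)$. Together with 3.7(iii) this proves (i).

The same bounds show that the unmarked edges of $\gamma'[s]$ are mapped to a set of measure at most $3\eps_1|h_\theta(s)|$. Let $Y$ be the union of these sets over all live slanted $s$. By 3.7(iii), $|Y|\le3\eps_1l\le\eps$. This proves (ii).
\end{proof}

\section{STRUCTURE AND REPRESENTATION BEYOND FINITE VARIATION}

\head{4.1 Theorem.}{\it Let $\Phi$ be a sublinear gauge, $0\le a\le\frac12\le b\le1$ and $\eps_0>0$. There are a Jordan domain $G\subset\R^2$ containing the open unit disc, with boundary $\Gamma$, a Borel set $\Gamma^*\subset\Gamma$, and a Borel map $\vartheta:\Gamma^*\to[0,\pi)$ with the following properties. Write $\Gamma_\theta=\vartheta^{-1}(\theta)$, and let $N_\theta(z)$ be the number of points of $\Gamma\cap\ell_\theta(z)$.
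\begin{itemize}
\item[(i)] For every $\theta$ the function $N_\theta$ is finite almost everywhere and $|\{N_\theta>2\}|\le\eps_0$. Moreover $\sup_\theta\int\Phi(N_\theta(z))\,dz<\infty$.
\item[(ii)] For every $\theta$ we have $|h_\theta(\Gamma\setminus\Gamma_\theta)|=0$.
\item[(iii)] Every point of $\Gamma^*\times\R^{n-2}$ has type $(a,b)$ for $G\times\R^{n-2}$.
\item[(iv)] The set $\Gamma\times\R^{n-2}$ is purely unrectifiable.
\end{itemize}}

\begin{proof}
\emph{Construction.} Choose $c_k\in(0,1)\cap[a,b]$ with $c_{2k}\to a$ and $c_{2k+1}\to b$. Start a chain with the boundary $\gamma^0$ of a square containing $B(0,2)$. For $k\ge1$ apply Lemma 3.9 to $\gamma^{k-1}$, with $c=c_k$ and $\eps=2^{-k}$. It gives a number $\Lambda_k$. Since $\Phi$ is sublinear, we can choose $\zeta_k$ with
\begin{equation}\label{zeta}
0<\zeta_k\le2^{-k}\eps_0,\qquad\zeta_k\,\Phi(\Lambda_k/\zeta_k)\le2^{-k}.
\end{equation}
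Let $\gamma^k$ be the polygon obtained for $\zeta=\zeta_k$, with vertices added so that all parameter arcs have length at most $2^{-k}$. Subdivided edges keep their labels, and the sets $X$ of Lemma 3.9 grow by finitely many points.

Lemma 3.5 applies to the resulting infinite chain. Let $\gamma$ be its limit, $G=G(\gamma)$ and $\Gamma=\gamma(\T)$. Since $\|\gamma-\gamma^0\|_\infty\le1$, the domain $G$ contains the open unit disc.

\smallskip
\emph{Proof of (i).} Fix $\theta$. Let $X_k,Y_k$ be the sets given by Lemma 3.9 at stage $k$, and let $N^k(z)$ be the number of points of $\gamma^k(\T)\cap\ell_\theta(z)$. Let $Q$ be the countable set of the maximum and minimum values of $h_\theta$ on the arcs $\gamma[e]$, where $e$ runs through the edges of all $\gamma^k$.

Suppose that $z\notin Q\cup\bigcup_{k>k_0}X_k$. Let $k\ge k_0$, and let $e$ be an edge of $\gamma^k$ missed by $\ell=\ell_\theta(z)$. By 3.9(i) and induction, $\ell$ misses $\gamma^i[e]$ for all $i\ge k$. These arcs have the same endpoints, so they lie on the same side of $\ell$. Their limit $\gamma[e]$ lies in the corresponding closed halfplane, and it misses $\ell$ because $z\notin Q$. We have shown:
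\begin{equation}\label{meet}
\text{if $k\ge k_0$, $e$ is an edge of $\gamma^k$, and $\ell$ meets $\gamma[e]$, then $\ell$ meets $e$.}
\end{equation}

Finitely many distinct points of $\Gamma\cap\ell$ have their parameters in distinct edges of $\gamma^k$ when $k$ is large, and $\ell$ contains no vertex. By 3.9(i) the numbers $N^k(z)$, $k\ge k_0$, are finite and nonincreasing. Therefore \eqref{meet} gives
\begin{equation}\label{count}
N_\theta(z)\le N^k(z)<\infty\qquad\text{for all }k\ge k_0.
\end{equation}
By the Borel--Cantelli lemma, almost every $z$ admits such a $k_0$. Taking $k_0=0$, we get $|\{N_\theta>2\}|\le\sum_k\zeta_k\le\eps_0$.

We have $N^k\le N^{k-1}$ outside $X_k$, and $\int N^k\le\Lambda_k$. The function $s\mapsto s\Phi(\Lambda_k/s)$ is nondecreasing, so Jensen's inequality and \eqref{zeta} give
$$\int_{X_k}\Phi(N^k)\,dz\le\zeta_k\,\Phi(\Lambda_k/\zeta_k)\le2^{-k}.$$
Hence $\int\Phi(N^k)\le\Phi(2)\operatorname{diam}\gamma^0(\T)+1$ for every $k$. By \eqref{count} and Fatou's lemma the same bound holds for $\int\Phi(N_\theta)$.

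\smallskip
\emph{Proof of (ii) and (iii).} If $\gamma(t)$ is not a vertex of any polygon of the chain, let $e_k(t)$ be the edge of $\gamma^k$ whose parameter arc contains $t$. Let $\Gamma^*$ consist of those among these points for which $e_k(t)$ is $(c_k,2^{-k})$-marked for all large $k$, and the labels of $e_k(t)$ converge modulo $\pi$. Let $\vartheta(\gamma(t))$ be their limit. Both $\Gamma^*$ and $\vartheta$ are Borel.

For a fixed $\theta$, almost every $z$ lies outside $Q$ and in only finitely many of the sets $X_k\cup Y_k$. For such $z$, \eqref{meet} and 3.9(ii) show that $\Gamma\cap\ell_\theta(z)\subset\Gamma_\theta$. This is (ii).

If $\gamma(t)\in\Gamma^*$, then for all large $k$ there is $r_k<2^{-k}$ with $|D_\gamma(t,r_k)-c_k|<2^{-k}$. So $a$ and $b$ are both limit values of $D_\gamma(t,r)$ as $r\to0$. Together with Lemma 3.5 this gives (iii).

\smallskip
\emph{Proof of (iv).} Let $\tau=(\tau',\tau'')\in S^{n-1}$, where $\tau'\in\R^2$ is nonzero and has direction $\theta$. Regard $h_\theta$ as a linear function on $\R^n$. Its gradient is a unit vector in $\tau^\perp$. The line through $z\in\tau^\perp$ parallel to $\tau$ projects bijectively onto $\ell_\theta(h_\theta(z))$. By (ii) and Fubini's theorem,
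\begin{equation}\label{null}
H_{n-1}\big(p_\tau((\Gamma\setminus\Gamma_\theta)\times\R^{n-2})\big)=0.
\end{equation}
Let $W$ be a small piece of a $C^1$ hypersurface. Then $p_\tau$ is bi-Lipschitz on $W$ for all $\tau$ in a nonempty open set. Choose two such $\tau$ whose planar components have different directions $\theta_1,\theta_2$. By \eqref{null}, both sets $W\cap((\Gamma\setminus\Gamma_{\theta_i})\times\R^{n-2})$ are $H_{n-1}$ null. They cover $W\cap(\Gamma\times\R^{n-2})$, because $\Gamma_{\theta_1}\cap\Gamma_{\theta_2}=\emptyset$.
\end{proof}

\head{4.2 Remark.} For a single direction the construction can be done with finite variation. \emph{For $0\le a\le\frac12\le b\le1$ there is a Jordan domain $G'$ such that almost every vertical line meets its boundary in at most two points, and over each of these points $G'\times\R^{n-2}$ has type $(a,b)$.}

Indeed, start from a square without vertical sides. At stage $k$, instead of Lemma 3.9, apply Lemma 3.8 to every edge, with the $v$-axis vertical, $c=c_k$, $\eps=2^{-k}$, and $S_0$ a bound for the present slopes. Label all edges by $\pi/2$. Every polygon then consists of two graphs over a fixed interval $I$. For $\theta=\pi/2$, assertions 3.9(i) and 3.9(ii) hold with a finite set $X_k$ and with $|Y_k|\le2^{1-k}|I|$. The proofs of \eqref{count}, with $k_0=0$, and of 4.1(ii) and 4.1(iii) apply to this $\theta$ without change.

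\head{4.3 Corollary.}{\it In the setting of Theorem 4.1 put $\Sigma=\Gamma\times\R^{n-2}$. Then $\mu_\tau(\Sigma\setminus(\Gamma^*\times\R^{n-2}))=0$ for every $\tau\in S^{n-1}$, and for every ball $B\subset\R^n$
$$\sup_\tau\int_{\tau^\perp}\Phi\big(N(p_\tau,\Sigma\cap B,z)\big)\,dH_{n-1}(z)<\infty.$$
Consequently there is a nonempty bounded open set $A\subset\R^n$ whose topological boundary $\partial A$ is purely unrectifiable and satisfies $\sup_\tau\int\Phi(N(p_\tau,\partial A,z))\,dH_{n-1}(z)<\infty$.}

\begin{proof}
If $\tau'\ne0$, use \eqref{null}, the inequality $N(p_\tau,\Sigma\cap B,z)\le N_\theta(h_\theta(z))$, and Fubini's theorem on the ball $p_\tau(B)$. If $\tau'=0$, then $p_\tau(\Sigma)$ is null, since $\Gamma$ has zero area by 4.1(i). For the last assertion take
$$A=\{x:(x_1,x_i)\in G\text{ for }i=2,\dots,n\}.$$
Its boundary lies in $n-1$ isometric copies of $\Sigma$, and $\Phi$ is subadditive.
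\end{proof}

\head{4.4 Corollary.}{\it There is a purely unrectifiable Jordan curve in the plane on which $\Im^1_1$ is nonzero and $\sigma$-finite.}

\begin{proof}
Take $\Gamma$ from Theorem 4.1 with $n=2$. All its projections are nondegenerate intervals, so $\Im^1_1(\Gamma)>0$. By 4.1(ii), $\Im^1_1(\Gamma\setminus\Gamma^*)=0$. Let $E_j$ consist of those $x\in\Gamma^*$ for which the line through $x$ of direction $\vartheta(x)$ meets $\Gamma$ at most $j$ times. This set is Borel, because the lines meeting a compact set more than $j$ times form an $F_\sigma$ set. For every $\theta$, 4.1(i) and 4.1(ii) give $\mu_\theta(\Gamma^*\setminus\bigcup_jE_j)=0$ and
$$\mu_\theta(E_j)=\mu_\theta(E_j\cap\Gamma_\theta)\le j\operatorname{diam}\Gamma,$$
where $\mu_\theta$ is the projection measure at the direction $\theta$. It remains to integrate in $\theta$.
\end{proof}

We turn to De Giorgi's theorem. Its positive extension rests on a simple observation.

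\head{4.5 Lemma.}{\it Let a measurable set $A\subset\R^n$ have finite variation in $n-1$ directions which span a hyperplane $V$, and let $\tau\in S^{n-1}\setminus V$. Then on almost every line parallel to $\tau$ every isolated hit belongs to $\fr_rA$.}

\begin{proof}
The statement is invariant under linear isomorphisms. So we may assume that the given directions are $e_1,\dots,e_{n-1}$ and that $\tau=e_n$. For rationals $\alpha<\beta$ put
$$g(z)=\alpha+\int_\alpha^\beta\chi^A(z,t)\,dt,\qquad z\in\R^{n-1}.$$
For $\varphi\in C_0^\infty(\R^{n-1})$ and $i<n$, approximation of $\chi^{(\alpha,\beta)}$ by smooth functions gives $|\int g\,\partial_i\varphi|\le P_{e_i}(A)\sup|\varphi|$. Hence $g\in BV_{loc}$, and $g$ is approximately differentiable almost everywhere.

Let $E$ be the measurable set of those $z$ for which $\alpha<g(z)<\beta$ and $\{t\in(\alpha,\beta):(z,t)\in A\}$ agrees with $(\alpha,g(z))$ up to a null set. Let $z\in E$ be a density point of $E$ and a point of approximate differentiability of $g$. At $x=(z,g(z))$ the symmetric difference of $A$ and the subgraph of $g$ has density zero, and the subgraph blows up to a halfspace. So $x\in\fr_rA$. The same argument applies to $A^c$.

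On the two sides of an isolated hit $(z,t)$, and near it, $\chi^A(z,\cdot)$ is almost everywhere equal to two different constants. Hence $z\in E$ and $t=g(z)$ for some rationals $\alpha,\beta$, either for $A$ or for $A^c$. Only countably many null sets of lines have been excluded.
\end{proof}

\head{4.6 Theorem.}{\it Let $0\le k\le n$ and let $\Phi$ be a gauge. Let $\mathcal S$ be the class of bounded measurable sets $A\subset\R^n$ which have finite variation in $k$ linearly independent directions and satisfy
$$\sup_\tau\int_{\tau^\perp}\Phi(m_\tau^A(z))\,dH_{n-1}(z)<\infty.$$
The following are equivalent.
\begin{itemize}
\item[(i)] Either $k\ge n-1$, or $\Phi$ is not sublinear.
\item[(ii)] For every $A\in\mathcal S$, all hits of almost every line belong to $\fr_rA$.
\item[(iii)] For every $A\in\mathcal S$, some countably $(n-1)$-rectifiable set contains all hits of almost every line.
\end{itemize}}

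\begin{proof}
Assume (i) and let $A\in\mathcal S$. If $\Phi$ is not sublinear, then $\Phi(t)\ge ct$ with $c>0$, and all variations of $A$ are finite by \eqref{hits}. So Lemma 4.5 applies in both cases. Since $m^A_\tau$ is finite almost everywhere, all hits of almost every line are isolated. This proves (ii). By 3.1, (ii) implies (iii).

Suppose that (i) fails. Take $G$ from Theorem 4.1 and put $A=G\times(0,1)^{n-2}$. This set has finite variation in the directions $e_3,\dots,e_n$. A line has at most two hits outside $\Sigma$, so $A\in\mathcal S$ by Corollary 4.3. The lines which meet both $A$ and $(\R^2\setminus\overline G)\times(0,1)^{n-2}$ form a nonempty open set, and each of them has a hit in $\Sigma$. By 4.1(iv), a countably rectifiable set meets $\Sigma$ in an $H_{n-1}$ null set, which almost every line misses. So (iii) fails.
\end{proof}

\head{4.7 Theorem.}{\it For an arbitrary set $\cR\subset\Delta$ the following are equivalent.
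\begin{itemize}
\item[(i)] $\cR_{pr}\subset\cR\subset\cR_e$.
\item[(ii)] $\fr_{pr}A\subset\fr_\cR A\subset\fr_eA$ for every measurable $A\subset\R^n$.
\item[(iii)] $P_\tau(A)=\mu_\tau(\fr_\cR A)$ for every $\tau$ and every measurable $A\subset\R^n$.
\item[(iv)] The identity in {\rm(iii)} holds for one $\tau$ and all bounded open sets $A$ with $P_\tau(A)<\infty$.
\item[(v)] $P(A)=\IG(\fr_\cR A)$ for every measurable $A\subset\R^n$.
\item[(vi)] The identity in {\rm(v)} holds for all open sets $A$ whose topological boundary meets almost every line in a finite set.
\end{itemize}}

\begin{proof}
Clearly (i) implies (ii). By \eqref{rep} and the monotonicity of outer measures, (ii) implies (iii) and (v). These imply (iv) and (vi), respectively. It remains to show that (iv) and (vi) both fail when (i) does.

If $\cR$ contains $(0,0)$ or $(1,1)$, let $A$ be an open ball. Then $\fr_\cR A$ contains a nonempty open set, so its $\mu_\tau$ and $\IG$ measures are infinite, while $P(A)$ is finite.

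Suppose now that $\cR\subset\cR_e$, so that $\fr_\cR A$ always lies in the topological boundary of $A$, and that $(a,b)\in\cR_{pr}\setminus\cR$. Take $G$ from Theorem 4.1 for this pair and any sublinear gauge, and put $A=G\times\R^{n-2}$. By 4.1(iii),
$$\fr_\cR A\subset\Sigma\setminus(\Gamma^*\times\R^{n-2}).$$
By Corollary 4.3 the set $A$ is admissible in (vi), and $\IG(\fr_\cR A)=0$. But $P(A)>0$, so (vi) fails.

For (iv) we may assume, after a rotation, that $\tau=e_2$. Take $G'$ from Remark 4.2 and put $A=G'\times(0,1)^{n-2}$. By \eqref{hits}, $0<P_\tau(A)<\infty$. Almost every line parallel to $e_2$ misses $\R^2\times\partial((0,1)^{n-2})$, and meets the rest of the boundary of $A$ only at points of type $(a,b)$. Hence $\mu_\tau(\fr_\cR A)=0$, and (iv) fails.
\end{proof}

\head{4.8 Some open questions.} Theorem 4.7 does not describe the sets $\cR$ for which $P(A)=H_{n-1}(\fr_\cR A)$ for all measurable $A$. Both $\cR_{pr}$ and the region given by Lahti's theorem have this property, and neither contains the other. Is there a smallest one?

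One may also look for boundaries defined by the blow-ups of $A$, and not only by its two densities. Suppose that almost every line has finitely many hits on $A$. By Theorem 4.6 the blow-ups at these hits need not converge to a halfspace. We do not know whether a halfspace must still appear along some sequence of radii.

\end{document}
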